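\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Regularly Spaced Subsums and the Fourier Transform of a Plancherel Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be the RSK shape of a uniformly random permutation of $n$ letters. We study the sums $\lambda_i+\lambda_{m+i}+\lambda_{2m+i}+\cdots$, for $1\le i\le m$. We show that the $i$th sum has mean $n/m+(m+1-2i)\sqrt n/m+O(n^{1/4-\delta})$, and that the $m$ sums are jointly asymptotically normal on the scale $n^{1/4}$. More generally, the Fourier transform of the Young diagram of $\lambda$ is asymptotically normal at every nonzero frequency, with independent limits at distinct nonconjugate frequencies. The variances are positive and are given by Toeplitz determinants. Apart from one line of frequencies, these statistics are neither linear nor local functions of the underlying determinantal process. The main tool is a cancellation lemma for such functions, proved by counting momenta of free fermions on a circle.

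As a special case we obtain the limit law of the size of the $m$-core of $\lambda$ for fixed $n$, which Rostam proved for Poisson distributed $n$.
\end{abstract}

\section{Introduction}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$, and for $1\le i\le m$, let
\[
X_{m,i}(\lambda)=\lambda_i+\lambda_{m+i}+\lambda_{2m+i}+\cdots .
\]
Canfield, Savage and Wilf \cite{CSW} averaged this sum over all partitions of $n$, and found that the average differs from $n/m$ by a multiple of $\sqrt n\log n$ plus a multiple of $\sqrt n$, up to an error $O(\log n)$. One of their motives was Reifegerste's theorem \cite{Re}. It says that the sign of a permutation is the product of the signs of its two RSK tableaux and of $(-1)^{X_{2,2}(\lambda)}$, where $\lambda$ is their shape.

The shape of a random permutation is not uniformly distributed, however. It has the \emph{Plancherel} distribution $\PP_n(\lambda)=f_\lambda^2/n!$, where $f_\lambda$ counts the standard tableaux of shape $\lambda$. For instance, the numbers of permutations of six letters with $X_{2,2}=0,1,2,3$ are
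\[
1,\ 125,\ 487,\ 107 .
\]
What is the distribution of the subsums for a large random permutation?

For uniform partitions the parts of the conjugate partition have nearly independent multiplicities, and the known limit laws have scale $\sqrt n$ and are not normal \cite{CL,LZ}. For the Plancherel measure there is no such product structure. The classical limit theorems describe smooth averages of the boundary of $\lambda$ (Kerov, see \cite{IO}), its individual points \cite{BS}, and the longest rows \cite{BDJ,BOO,Jo}. None of them applies to a sum such as $\lambda_1-\lambda_2+\lambda_3-\cdots$, whose weights oscillate with the index of the row. We will prove the following, in which $V$ is the function defined in (\ref{eq:V}) below.

\begin{theorem}\label{th:one}
Fix $m\ge2$ and let $\zeta=e^{2\pi\ii/m}$. There is a $\delta>0$ such that, under the Plancherel measure,
\[
\E_n X_{m,i}=\frac nm+\frac{m+1-2i}{m}\sqrt n+O(n^{1/4-\delta}).
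\]
The vector $n^{-1/4}(X_{m,i}-\E_nX_{m,i})_{1\le i\le m}$ converges in distribution, and with its second moments, to a centered normal vector with covariances
\[
\frac1{m^2}\sum_{k=1}^{m-1}V(\zeta^k,1)\cos\frac{2\pi k(i-i')}{m}.
\]
This matrix has rank $m-1$.
\end{theorem}

One may equally well sort the boxes of $\lambda$ by the residues of both their row and their column. All such counts are governed by the Fourier transform of the diagram,
\[
B(q,t)=\sum_{(j,k)\in\lambda}q^{j-1}t^{k-1}\qquad(|q|=|t|=1).
\]
Kerov's theorem concerns frequencies within $O(n^{-1/2})$ of $(1,1)$. Our main result covers every fixed frequency other than $(1,1)$, rational or not.

To state it, let $k_\rho(d)=\sin(\pi\rho d)/(\pi d)$ be the discrete sine kernel, with $k_\rho(0)=\rho$, and let
\[
T_d(\omega,\rho)=\det\bigl(\delta_{jk}+(\omega-1)k_\rho(j-k)\bigr)_{1\le j,k\le d}.
\]
For $(q,t)\ne(1,1)$ define
\begin{equation}\label{eq:V}
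V(q,t)=\begin{cases}
\displaystyle\frac{4}{|1-qt|^2}\Bigl(1+\pi\Re\sum_{d\ge1}t^{-d}\int_0^1T_d(qt,\rho)\sin\pi\rho\,d\rho\Bigr),&qt\ne1,\\[4mm]
\displaystyle\frac{2}{\pi|1-t|},&qt=1.
\end{cases}
\end{equation}
The series is summed with a smooth cutoff: we multiply its $d$th term by $\psi(d/D)$ and let $D\to\infty$. Here $\psi$ is any smooth even function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The existence of the limit is part of the theorem. Finally put $\mu(q,1)=2/(1-q)$ and $\mu(1,t)=2/(1-t)$, and put $\mu(q,t)=0$ if neither $q$ nor $t$ is $1$.

\begin{theorem}\label{th:two}
Let $\F$ be a finite set of pairs $\nu=(q,t)\ne(1,1)$ with $|q|=|t|=1$, closed under complex conjugation. Under the Plancherel measure the variables
\[
n^{-1/4}\bigl(B(\nu)-\mu(\nu)\sqrt n\bigr)\qquad(\nu\in\F)
\]
converge jointly in distribution to centered, jointly normal complex variables $Z_\nu$, with
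\[
Z_{\bar\nu}=\overline{Z_\nu},\qquad
\E|Z_\nu|^2=V(\nu)\ge\frac{2}{3\pi^2},\qquad
\E Z_\nu\overline{Z_{\nu'}}=0\quad(\nu\ne\nu').
\]
Their means are $O(n^{-\delta})$ for some $\delta=\delta(\F)>0$, and their second moments converge. They are asymptotically independent of the lengths of any fixed number of first rows and columns of $\lambda$.
\end{theorem}

For example, $B(1,-1)$ and $B(-1,1)$ are the numbers of odd rows and of odd columns of $\lambda$. These two numbers are therefore asymptotically independent and normal, each with mean $\sim\sqrt n$ and variance $\sim V(-1,1)\sqrt n$.

The closest earlier result is due to Rostam \cite{Ro}. His central limit theorem amounts to the case in which $qt=1$, $t$ is a root of unity, and $n$ is replaced by a Poisson variable. When $qt=1$, $B$ is a linear statistic of a determinantal process, so that Soshnikov's theorem \cite{So} is available. When $qt\neq1$, as in Theorem \ref{th:one}, it is not. Rostam deduced a limit law for the size of the core and left its version for fixed $n$ open. That version follows from Theorem \ref{th:two}.

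\begin{corollary}\label{co:core}
Under $\PP_n$, the size of the $m$-core of $\lambda$, divided by $\sqrt n$, converges in distribution to $\frac2\pi\sum_{k=1}^{m-1}\sin(\pi k/m)\,g_k^2$, where the $g_k$ are independent standard normal variables.
\end{corollary}

We deduce Theorem \ref{th:one} and the corollary in Section 2. Theorem \ref{th:two} is proved in Section 5, after the preparations of Sections 3 and 4.

\section{Proof of Theorem \ref{th:one}}

Sorting the rows by residue gives
\[
X_{m,i}=\frac nm+\frac1m\sum_{k=1}^{m-1}\zeta^{-k(i-1)}B(\zeta^k,1).
\]
We also have
\[
\sum_{k=1}^{m-1}\frac{\zeta^{-k(i-1)}}{1-\zeta^k}=\frac{m+1-2i}{2}\qquad(1\le i\le m).
\]
Indeed, for $i=1$ we may pair $k$ with $m-k$, and each increase of $i$ lowers the sum by $1$. Theorem \ref{th:two} now gives the mean, the limit law and the covariances. The covariance matrix is a circulant, with eigenvalues $0$ and $V(\zeta^k,1)/m>0$ for $1\le k<m$. \qed

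For the corollary, let $c_j$ count the boxes whose content is $j$ modulo $m$, and let $x_j=c_j-c_{j+1}$. The size of the $m$-core is $\frac m2\sum_{j=0}^{m-1} x_j^2+\sum_{j=0}^{m-1} jx_j$ (see \cite{Ro}). Since $\sum_jx_j\zeta^{kj}=(1-\zeta^{-k})B(\zeta^{-k},\zeta^k)$, Parseval's identity and Theorem \ref{th:two} show that the size equals
\[
\frac12\sum_{k=1}^{m-1}|1-\zeta^k|^2\,|B(\zeta^{-k},\zeta^k)|^2
\]
plus a term of order $n^{1/4}$ in probability. Insert $V(\zeta^{-k},\zeta^k)=2/(\pi|1-\zeta^k|)$, and group $k$ with $m-k$. \qed

\section{A Boundary Sum Equation}

From now on $\theta=\sqrt n$ and the set $\F$ is fixed. For $\nu=(q,t)\in\F$ we write
\[
\omega=qt=e^{2\pi\ii\beta}\quad(0\le\beta<1),\qquad t=e^{2\pi\ii\tau}.
\]
The notation $f\ll g$ means $f=O(g)$. Implied constants, and the positive constants denoted by $c$, may depend on $\F$, on fixed exponents, and on bounds for the derivatives of test functions.

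Place a particle at each of the integers $\lambda_j-j$, $j\ge1$. Let $\eta_x$ be $1$ if the site $x$ is occupied and $0$ otherwise, and let $N(y)=\sum_{x\ge y}\eta_x$. Define
\[
\xi(y)=\xi_\nu(y)=\frac{t^y\omega^{N(y)}}{\omega-1}\quad\text{if }\omega\ne1,\qquad
\xi(y)=\frac{t^y\eta_y}{1-t^{-1}}\quad\text{if }\omega=1.
\]
Adding the box $(j,k)$, of content $y=k-j$, moves a particle from $y-1$ to $y$ and raises $N(y)$ from $j-1$ to $j$. In both cases this adds $q^{j-1}t^{k-1}$ to the sum of the $\xi$'s. Hence
\begin{equation}\label{eq:boundary}
B(\nu)=\sum_{y\in\Z}\bigl(\xi(y;\lambda)-\xi(y;\emptyset)\bigr).
\end{equation}
Only the terms with $-\lambda_1'\le y<\lambda_1$ can be nonzero. Summing geometric series gives $\sum_{|y|<2\theta}\xi(y;\emptyset)=-\mu(\nu)\theta+O(1)$. Write $\|\cdot\|_n$ for the norm of $L^2(\PP_n)$. By \cite{BDJ} we have $\|\lambda_1-2\theta\|_n\ll\theta^{1/3}$, and the same holds for $\lambda_1'$. Therefore
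\begin{equation}\label{eq:S}
\|B(\nu)-\mu(\nu)\theta-S_\nu\|_n\ll\theta^{1/3},\qquad\text{where}\quad S_\nu=\sum_{|y|<2\theta}\xi_\nu(y).
\end{equation}

Call a function of $\lambda$ \emph{external} to an interval $W$ if it is determined by the $\eta_x$ with $x\notin W$. Since
\[
N(y)=-y+\sum_{x<y}(1-\eta_x),
\]
the variable $\xi(y)$ is external to $W$ whenever $y\notin W$, on whichever side $y$ lies. We also note that
\begin{equation}\label{eq:size}
|\lambda|=\sum_{x\ge0}x\eta_x-\sum_{x<0}x(1-\eta_x).
\end{equation}

The symbols $\PP$ and $\E$, without subscript, refer to the Poissonized measure $\PP(\lambda)=e^{-\theta^2}\theta^{2|\lambda|}(f_\lambda/|\lambda|!)^2$. Conditioning it on $|\lambda|=n$ gives $\PP_n$, so
\begin{equation}\label{eq:cond}
|\E_nG|\ll\theta\int_{-\pi}^{\pi}\bigl|\E(Ge^{\ii s|\lambda|})\bigr|\,ds .
\end{equation}
For $|y|<2\theta$ put
\[
\rho(y)=\frac1\pi\arccos\frac{y}{2\theta},\qquad\sigma(y)=\sin\pi\rho(y),\qquad\text{so that}\quad |dy|=2\pi\theta\sigma\,|d\rho|.
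\]
We use three known facts about $\PP$.

\medskip
\noindent(F1) \cite{BOO,Jo} The particles form a determinantal process with kernel
\[
K(x,y)=\sum_{j\ge1}J_{x+j}J_{y+j}=\theta\,\frac{J_xJ_{y+1}-J_{x+1}J_y}{x-y},
\]
where $J_x=J_x(2\theta)$ is the Bessel function. The sequences $(J_{x+j})_{x\in\Z}$, $j\in\Z$, form an orthonormal basis of $\ell^2(\Z)$. They are eigenvectors, with eigenvalues $j/\theta$, of
\[
(Hf)(x)=f(x+1)+f(x-1)-(x/\theta)f(x).
\]
Thus $K$ is the spectral projection of $H$ on $(0,\infty)$. For fixed $d$ we have $K(y+d,y)=k_{\rho(y)}(d)+o(1)$, uniformly for $y/\theta$ in compact subsets of $(-2,2)$.

\medskip
\noindent(F2) \cite{Ok} Consider the fermionic Fock space whose orthonormal basis is indexed by the subsets of $\Z$ that differ from $\Z_{<0}$ in finitely many places. Let $a_x$ be its annihilation operators, and let $\Omega$ be the unit vector with coordinate $\sqrt{\PP(\lambda)}$ at the particle set of $\lambda$. Then $\langle a_x^*a_y\Omega,\Omega\rangle=K(x,y)$. For a unit vector $f\in\ell^2(\Z)$ let $\mathsf n(f)=\sum f(x)\overline{f(y)}a_x^*a_y$. These operators are orthogonal projections, they commute for orthogonal $f$'s, and
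\[
\|\mathsf n(f)\Omega\|=\|Kf\|,\qquad\|(1-\mathsf n(f))\Omega\|=\|(1-K)f\|.
\]

\noindent(F3) \cite{Ly} Increasing functions of disjoint sets of sites have nonpositive covariance. If $F,F'$ are real, bounded by $1$, and depend on disjoint finite sets $I,I'$, we may apply this to $2\sum_I\eta_x\pm F$ and $2\sum_{I'}\eta_x\pm F'$. We obtain
\begin{equation}\label{eq:NA}
|\Cov(F,F')|\le4\sum_{x\in I,\,x'\in I'}K(x,x')^2 .
\end{equation}

\section{Four Lemmas}

The first two lemmas give a small power saving that holds at all densities away from $0$ and $1$. The last two give a saving of an arbitrary power, which holds away from certain resonant densities.

\begin{lemma}\label{le:kernel}
{\rm(a)} If $\sigma(y)\ge\theta^{-1/20}$, and $x\ne x'$ lie within $\theta^{1/4}$ of $y$, then
\[
K(x,x')=k_{\rho(y)}(x-x')+O\bigl(\theta^{-1/3}/|x-x'|\bigr).
\]
{\rm(b)} For large $\theta$, if $|x|,|y|\le\theta$ and $|x-y|\ge2$, then $K(x,y)^2+K(x+1,y)^2\gg(x-y)^{-2}$.
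\end{lemma}

\pf Debye's formula \cite{Ol} says that, uniformly in the integers $|x|<2\theta$,
\[
\sqrt{\pi\theta\sigma(x)}\,J_x=\cos\Theta(x)+O(\theta^{-1}\sigma(x)^{-3}),\qquad
\Theta(x)=2\theta\sigma(x)-\pi x\rho(x)-\frac\pi4 .
\]
Here $\Theta'=-\pi\rho$ and $\Theta''\ll1/(\theta\sigma)$. Under the hypothesis of (a), for $|j|\le\theta^{1/4}+1$ we therefore have
\[
\sqrt{\pi\theta\sigma(y)}\,J_{y+j}=\cos\bigl(\Theta(y)-\pi\rho(y)j\bigr)+O(\theta^{-9/20}).
\]
Substitution in (F1) proves (a).

For (b) let $v_x=\sqrt\theta\,(J_x,J_{x+1})$, so that $(x-y)K(x,y)=\det(v_x,v_y)$. In the stated range $|v_x|\ll1$ by Debye's formula, and $|\det(v_x,v_{x+1})|\gg1$ by (a). It follows that $|v_y|\gg1$, and that $\det(v_x,v_y)$ and $\det(v_{x+1},v_y)$ cannot both be small. \qed

By a \emph{product} we mean a random variable $\Pi_u=\prod_xu(x)^{\eta_x}$, where $|u(x)|=1$, $u(x)=1$ for all sufficiently negative $x$, and $u$ has at most eight jumps. Since $\eta_y=(1-(-1)^{\eta_y})/2$, any monomial of degree at most four in the $\xi$'s is a linear combination of $O(1)$ products.

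Let $\mathcal O$ be the set of numbers different from $1$ that are either some $\omega$ from $\F$ or a product of two such. Fix $\kappa\in(0,1/100]$ with $10\kappa\le|\omega_0-1|^2/(4\pi^2)$ for every $\omega_0\in\mathcal O$.

\begin{lemma}\label{le:crude}
{\rm(a)} Suppose that $1/\sigma(y)\le R\le\theta^{1/20}$ and $R\le D\le\theta^{1/4}$. If $u$ is constant on each of $[y-D,y-R]$ and $[y+R,y+D]$, and the ratio of the two constants is in $\mathcal O$, then $|\E\Pi_u|\ll(R/D)^{10\kappa}$.

{\rm(b)} Let $M\le\theta$, and let $\alpha$ be a sequence of total variation $O(1)$, supported in an interval of length $O(M)$ on which $\sigma\ge M^{-1/20}$. Then
\[
\E\Bigl|\sum_y\alpha(y)\xi(y)\Bigr|^2\ll M^{2-2\kappa}.
\]

{\rm(c)} Let $G\ge0$ be a linear combination of products, the moduli of whose coefficients add up to $\theta^{O(1)}$. Then for each fixed $\varepsilon>0$ we have $\E_nG\ll\theta^\varepsilon\,\E G+\theta^{-10}$.
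\end{lemma}

\pf Let $u$ be any function of modulus $1$ such that $u-1$ has finite support. Then $\E\prod u(x)^{\eta_x}$ is the determinant of $KuK$ on the range of $K$. Its squared modulus is $\det(1-K\bar u(1-K)uK)$, which is at most $\exp(-\operatorname{tr}K\bar u(1-K)uK)$. That is,
\begin{equation}\label{eq:det}
\Bigl|\E\prod_x u(x)^{\eta_x}\Bigr|\le\exp\Bigl(-\frac14\sum_{x,x'}K(x,x')^2|u(x)-u(x')|^2\Bigr).
\end{equation}
By truncation and bounded convergence, this bound holds for every product. By (\ref{eq:size}) it also holds for $\Pi_ue^{\ii s|\lambda|}$, with $u(x)e^{\ii sx}$ in place of $u(x)$ on the right.

(a) For $4R\le d\le D$ there are $d-O(R)$ pairs at distance $d$ with one point in each interval. By Lemma \ref{le:kernel}(a), the sum of $K^2$ over these pairs is
\[
\sum_{4R\le d\le D}\frac{\sin^2(\pi\rho(y)d)}{\pi^2d}+O(1)=\frac{\log(D/R)}{2\pi^2}+O(1),
\]
because $\sum_{4R\le d\le D} d^{-1}\cos(2\pi\rho(y)d)\ll1/(R\sigma(y))$. Each pair occurs twice in (\ref{eq:det}), and (a) follows.

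(b) If $\omega\ne1$, expand the square and apply (a), with $R=M^{1/20}$ and $D=M^{1/4}$, to the pairs of sites more than $D$ apart. There are only $O(M^{5/4})$ other pairs. If $\omega=1$, the variance is $O(M)$, as for any bounded linear statistic on $O(M)$ sites of a determinantal process with symmetric kernel. The mean is $O(1)$ by partial summation, since $t\ne1$ and $K(y,y)$ is monotone.

(c) Each $u$ is constant on some interval $I\subset[-\theta,\theta]$ of length $\gg\theta$. For $\theta^{\varepsilon-1}\le|s|\le\pi$ we have
\[
\sum_{x,x'\in I}K(x,x')^2|e^{\ii sx}-e^{\ii sx'}|^2\gg\theta|s|\ge\theta^\varepsilon .
\]
If $|s|\le1/4$, this follows from Lemma \ref{le:kernel}(b), applied to the pairs at distances between $1/|s|$ and $2/|s|$. If $|s|>1/4$, adjacent pairs suffice. So by (\ref{eq:det}) these $s$ contribute $O(\theta^{-10})$ to (\ref{eq:cond}). For the remaining $s$ the integrand is at most $\E G$. \qed

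The next lemma says that, near $y_0$, the modes of momentum $|p|<\pi\rho(y_0)$ are almost surely full and the others are almost surely empty, up to a very small error.

\begin{lemma}\label{le:packet}
Let $w$ be a fixed smooth function of compact support. Let $\rho=\rho(y_0)$, suppose that $1\le M^2\ll\theta\sigma(y_0)$, and put
\[
f(x)=M^{-1/2}w\bigl((x-y_0)/M\bigr)e^{\ii px}\qquad(|p|\le\pi).
\]
Then for $\delta\ge1/M$ and every fixed $r$,
\[
\|(1-K)f\|\ll(\delta M)^{-r}\ \text{ if }|p|\le\pi\rho-\delta,\qquad
\|Kf\|\ll(\delta M)^{-r}\ \text{ if }|p|\ge\pi\rho+\delta.
\]
\end{lemma}

\pf Put $E=2\cos p-2\cos\pi\rho$. The operator $H-E$ sends $g(x)e^{\ii px}$ to $e^{\ii px}$ times
\[
\ii\sin p\,\bigl(g(x+1)-g(x-1)\bigr)+\cos p\,\bigl(g(x+1)-2g(x)+g(x-1)\bigr)-\frac{x-y_0}{\theta}g(x).
\]
If $g$ is smooth on the scale $M$ and supported within $O(M)$ of $y_0$, then this expression is $\epsilon$ times a function of the same kind, where $\epsilon=|\sin p|/M+M^{-2}+M/\theta$. Hence $\|(H-E)^rf\|\ll\epsilon^r$. On the other hand
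\[
|E|\gg\delta\sin\frac{|p|+\pi\rho}{2}\gg\delta\,\bigl(|\sin p|+\sigma(y_0)+\delta\bigr),
\]
so that $\epsilon/|E|\ll1/(\delta M)$. In the first case $E>0$, while $H\le0$ on the range of $1-K$. In the second case $E<0$, while $H>0$ on the range of $K$. In either case the norm in question is at most $|E|^{-r}\|(H-E)^rf\|$. \qed

For $\Lambda\ge1$ we define the set $\R_\Lambda$ of \emph{resonant densities}. It consists of $0$, $1$, and all $\rho\in[0,1]$ such that
\[
\tau-(\beta+k)\rho\in\Z\quad\text{for some $\nu\in\F$ and some integer }|k|\le\Lambda .
\]
If $\beta+k=0$ there is no solution, because then $t\ne1$. Thus $\R_\Lambda$ has $O(\Lambda^2)$ elements. Its \emph{interior} elements, those other than $0$ and $1$, are at distance $\gg1/\Lambda$ from $0$ and $1$, since $\tau$ and $\tau-\beta$ are fixed. Moreover
\begin{equation}\label{eq:res}
\dist\bigl(\tau-(\beta+k)\rho,\Z\bigr)\gg\dist(\rho,\R_\Lambda)\qquad(0\le\rho\le1,\ |k|\le\Lambda).
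\end{equation}

The following lemma is the heart of the proof. It says that a smoothed sum of the $\xi(y)$ cannot be predicted from the sites outside a slightly larger window, even if $|\lambda|$ is known.

\begin{lemma}\label{le:main}
Let $\varphi$ be smooth and supported in $[-1,1]$. Let $y_0$ and $M\ge1$ be integers with
\begin{equation}\label{eq:adm}
M^2\ll\theta\sigma(y_0),\qquad\dist(\rho(y_0),\R_\Lambda)\ge\Lambda^3/M .
\end{equation}
Let $G$ be external to the window $W=[y_0-3M,y_0+3M)$, with $|G|\le1$. Then for every fixed $r$, uniformly in real $s$,
\[
\E\Bigl(Ge^{\ii s|\lambda|}\sum_y\varphi\Bigl(\frac{y-y_0}{M}\Bigr)\xi(y)\Bigr)\ll M^2\Lambda^{-r}.
\]
\end{lemma}

\pf We may assume that $\Lambda$ is large and that $|s|\le\pi$. Put $\rho=\rho(y_0)$ and $\delta=\Lambda^{1/2}/M$. By (\ref{eq:adm}), $\delta$ is much smaller than $\rho$ and $1-\rho$. Since $r$ is arbitrary, we may write the bounds of Lemma \ref{le:packet} as $O(\Lambda^{-r})$.

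By (\ref{eq:size}), $e^{\ii s|\lambda|}$ is $\exp(\ii s\sum_{x\in W}x\eta_x)$ times an external factor of modulus $1$, which we absorb into $G$. We regard functions of the configuration as diagonal operators on the Fock space. The expectation is then $\sum_y\varphi((y-y_0)/M)\langle\xi(y)\Omega,\Phi\rangle$, where
\[
\Phi=\overline G\,\exp\Bigl(-\ii s\sum_{x\in W}x\eta_x\Bigr)\Omega .
\]
If $f$ is a unit vector supported in $W$, then $\mathsf n(f)$ commutes with $\overline G$. Hence (F2) gives
\begin{equation}\label{eq:Phi}
\|\mathsf n(f)\Phi\|\le\|K(e^{\ii sx}f)\|,\qquad\|(1-\mathsf n(f))\Phi\|\le\|(1-K)(e^{\ii sx}f)\|.
\end{equation}

\smallskip
\noindent\emph{The case $|s|\ge2\delta$.} Choose $p$ with $|p|\le\pi\rho-\delta$ and $p+s\in[\pi\rho+\delta,2\pi-\pi\rho-\delta]$ modulo $2\pi$. This is possible because the difference set of these two intervals is $[2\delta,2\pi-2\delta]$. Let $f$ be a smooth unit wave packet of momentum $p$, supported in $[y_0-3M,y_0-M)$. It is supported to the left of every $y$ in our sum, so $\mathsf n(f)$ commutes with $\xi(y)$. Hence
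\[
\langle\xi(y)\Omega,\Phi\rangle=\langle\xi(y)(1-\mathsf n(f))\Omega,\Phi\rangle+\langle\xi(y)\Omega,\mathsf n(f)\Phi\rangle\ll\Lambda^{-r}
\]
by Lemma \ref{le:packet} and (\ref{eq:Phi}). This settles the first case.

\smallskip
\noindent\emph{The case $|s|<2\delta$.} We will wrap the window around a circle, on which translation is an exact symmetry. Relabel the sites so that $W=[0,6M)$, and put $L=4M$. Our sum now runs over $2M<y<4M$. Choose a real function $w$, smooth on the scale $M$ and supported in $[0,6M]$, such that
\[
w=1\ \text{ on }[2M,4M],\qquad w(x)^2+w(x+L)^2=1\ \text{ for }0\le x\le2M .
\]
Let $e_x$ be the standard basis of $\ell^2(W)$. For $\gamma\in\{0,\beta\}$ the vectors
\[
g_x^\gamma=w(x)e_x+e^{2\pi\ii\gamma}w(x+L)e_{x+L}\qquad(0\le x<L)
\]
are orthonormal, and $g^\gamma_x=e_x$ for $2M\le x<L$. Call their span $\mathcal E_\gamma$. Let $P_\gamma$ be the set of the $L$ numbers $p\in(-\pi,\pi]$ with $e^{\ii pL}=e^{2\pi\ii\gamma}$. The wave packets
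\[
f_p=L^{-1/2}\sum_{0\le x<L}e^{\ii px}g_x^\gamma=L^{-1/2}\sum_{x\in W}w(x)e^{\ii px}e_x\qquad(p\in P_\gamma)
\]
form a second orthonormal basis of $\mathcal E_\gamma$.

Define a unitary operator $v_\gamma$ on $\ell^2(W)$ by
\[
v_\gamma g_x^\gamma=g_{x+1}^\gamma\quad(x<L-1),\qquad v_\gamma g^\gamma_{L-1}=e^{-2\pi\ii\gamma}g_0^\gamma,\qquad v_\gamma=1\ \text{ on }\mathcal E_\gamma^\perp.
\]
Then $v_\gamma f_p=e^{-\ii p}f_p$. Let $u_y$ be the operator that multiplies $e_x$ by $\omega$ for $x\ge y$ and fixes the other $e_x$. For $2M\le y\le L$ we have
\[
u_yg_x^0=g_x^\beta\quad(x<y),\qquad u_yg_x^0=\omega g_x^\beta\quad(y\le x<L).
\]
In particular $u_y$ maps $\mathcal E_0$ onto $\mathcal E_\beta$. We claim that
\begin{equation}\label{eq:inter}
v_\beta u_y=u_{y+1}v_0\qquad(2M\le y<L).
\end{equation}
On each $g_x^0$ this is immediate from the formulas above. A vector in $\mathcal E_0^\perp$ vanishes at $y$, so $u_y$ and $u_{y+1}$ agree on it, and they send it into $\mathcal E_\beta^\perp$. This proves (\ref{eq:inter}).

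The Fock space is the tensor product of the exterior algebra of $\ell^2(W)$ with a space for the sites outside $W$. On this exterior algebra $v_\gamma$ induces
\[
U_\gamma=\exp\Bigl(-\ii\sum_{p\in P_\gamma}p\,\mathsf n(f_p)\Bigr),
\]
and $u_y$ induces $\omega^{N(y)-N(6M)}$. The factor $\omega^{N(6M)}$ acts only on the outside sites. Put $O_y=\omega^{N(y)}$ if $\omega\ne1$, and $O_y=\eta_y$ if $\omega=1$. By (\ref{eq:inter}) in the first case, and by $v_0e_y=e_{y+1}$ in the second,
\begin{equation}\label{eq:cov}
O_{2M+j}=U_\beta^{\,j}\,O_{2M}\,U_0^{-j}\qquad(0\le j<2M).
\end{equation}
In both cases $O_{2M}$ intertwines the operators that count the particles in $\mathcal E_0$ and in $\mathcal E_\beta$:
\begin{equation}\label{eq:number}
O_{2M}\sum_{p\in P_0}\mathsf n(f_p)=\sum_{p\in P_\beta}\mathsf n(f_p)\,O_{2M}.
\end{equation}

Call a set $A\subset P_\gamma$ \emph{regular} if it contains every $p\in P_\gamma$ with $|p|\le\pi\rho-3\delta$ and no $p$ with $|p|\ge\pi\rho+3\delta$. The joint eigenspaces of the projections $\mathsf n(f_p)$, $p\in P_\gamma$, are indexed by the set $A$ of occupied momenta. Let $\Omega'$ be the projection of $\Omega$ on the sum of the regular eigenspaces for $P_0$. Let $\Phi'$ be the projection of $\Phi$ on the sum of the regular eigenspaces for $P_\beta$. By Lemma \ref{le:packet} and (\ref{eq:Phi}), applied to one $p$ at a time,
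\[
\|\Omega-\Omega'\|+\|\Phi-\Phi'\|\ll M\Lambda^{-r}.
\]
In view of (\ref{eq:cov}), it remains to estimate $\sum_j\varphi_jF(j)$, where $\varphi_j=\varphi(j/M-1)$ and
\[
F(j)=t^j\bigl\langle O_{2M}U_0^{-j}\Omega',\,U_\beta^{-j}\Phi'\bigr\rangle .
\]
The function $F$ is defined on all of $\Z$, and $|F|\le1$. It is a finite trigonometric sum, with frequencies
\[
2\pi\tau+\sum_{p\in A}p-\sum_{p\in A'}p,
\]
where $A\subset P_0$ and $A'\subset P_\beta$ are regular. By (\ref{eq:number}), only pairs with $|A|=|A'|$ occur.

Compare $A$ with $A_0=P_0\cap[-\pi\rho,\pi\rho]$, and compare $A'$ with $A_0'=A_0+2\pi\beta/L$. The sum of $A_0$ minus the sum of $A_0'$ is $-2\pi\beta\rho+O(1/M)$. Each of $A,A'$ differs from its model in $O(\Lambda^{1/2})$ elements, all within $O(\delta)$ of $\pm\pi\rho$. Since $|A|=|A'|$, the net gain of $A$ over $A'$ is some integer $k\ll\Lambda^{1/2}$ near $-\pi\rho$, and is $-k$ near $\pi\rho$. So every frequency of $F$ has the form
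\[
2\pi\bigl(\tau-(\beta+k)\rho\bigr)+O(\Lambda/M)\qquad(|k|\le\Lambda).
\]
By (\ref{eq:res}) and (\ref{eq:adm}), it is farther than $\Lambda/M$ from $2\pi\Z$.

Finally take a Schwartz function $h$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$, and put $h_j=(\Lambda/M)h(\Lambda j/M)$. By Poisson summation, the sequence $(h_j)$ has sum $1$ and vanishing higher moments, and its Fourier series vanishes at the frequencies of $F$. Thus $\sum_j(\varphi*h)_jF(j)=0$, where $*$ is convolution of sequences. Taylor's formula gives $\sum_j|\varphi_j-(\varphi*h)_j|\ll M\Lambda^{-r}$. Hence $\sum_j\varphi_jF(j)\ll M\Lambda^{-r}$, as required. \qed

\section{Proof of Theorem \ref{th:two}}

Set
\[
\ell=\lceil\theta^{\kappa/2}\rceil,\qquad\Lambda=\theta^{\kappa^2/100},\qquad\Delta(y)=\dist(\rho(y),\R_\Lambda).
\]
Note that $\sigma(y)\ge2\Delta(y)$. Fix a smooth $\varphi\ge0$, supported in $[-1,1]$, with $\sum_k\varphi(x-k)=1$. The $k$th \emph{block of scale $M$} is $\sum_y\varphi(y/M-k)\xi(y)$. We say that it lies in a set if that set contains the sites of $[(k-1)M,(k+1)M]$. Two blocks of the same scale with $|k-k'|\ge4$ are external to each other's windows.

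Suppose that the center $y_0=kM$ satisfies (\ref{eq:adm}), and that $G$ is external to the window, with $|G|\le\theta^{O(1)}$. Since $\Lambda$ is a power of $\theta$, Lemma \ref{le:main} and (\ref{eq:cond}) give
\begin{equation}\label{eq:tiny}
\E(G\cdot\text{block})\ll\theta^{-10}\qquad\text{and}\qquad\E_n(G\cdot\text{block})\ll\theta^{-10}.
\end{equation}

Call a site \emph{good} if $\Delta(y)\ge\Lambda^3/\ell$, and \emph{bad} otherwise. The good sites form $O(\Lambda^2)$ intervals, and they satisfy (\ref{eq:adm}) with $M=\ell$. There are $O(\theta\Lambda^5/\ell)=o(\theta)$ bad sites. Let $\K$ index the blocks of scale $\ell$ that lie in the good set, and let $S_\nu^{\rm g}$ be the sum of these blocks.

We will first show that $S_\nu$ may be replaced by $S_\nu^{\rm g}$. Then we study a quadratic form that plays the role of a conditional variance, derive the normal limit from it, and bound $V$ from below.

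\subsection{The bad sites}

We claim that
\begin{equation}\label{eq:bad}
\|S_\nu-S_\nu^{\rm g}\|_n\ll\theta^{1/2-c}.
\end{equation}
The ends of the good intervals contribute $O(\Lambda^2\ell)$, so we need only consider the sum over the bad sites.

Let $I$ be an interval all of whose sites satisfy (\ref{eq:adm}) at scale $M$. The sum of $\xi$ over $I$ consists of the blocks of scale $M$ that lie in $I$, together with at most two end pieces. Each end piece has length $O(M)$ and weights of bounded variation. If $b\ge1$ bounds the norms of all these blocks and pieces, then (\ref{eq:tiny}) gives
\begin{equation}\label{eq:interval}
\Bigl\|\sum_{y\in I}\xi(y)\Bigr\|_n\ll b\,(1+|I|/M)^{1/2}.
\end{equation}
We split the bad sites into layers $\Lambda^3/M\le\Delta<2\Lambda^3/M$, for $M=2\ell,4\ell,8\ell,\dots$. Since $\Lambda^3/\ell=o(1/\Lambda)$, the bad sites near interior resonances are separated from those near the densities $0$ and $1$.

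Near the interior resonances we have $\sigma\gg1/\Lambda$. We use the layers with $M\le\theta^{1/2}/\Lambda$, for which (\ref{eq:adm}) holds. Each consists of $O(\Lambda^2)$ intervals of length $O(\theta\Lambda^3/M)$. By parts (b) and (c) of Lemma \ref{le:crude} we may take $b\ll\Lambda^{1/2}M^{1-\kappa}$. By (\ref{eq:interval}), the layer contributes $O(\Lambda^4\theta^{1/2}M^{-\kappa})$, and all these layers together contribute $O(\Lambda^4\theta^{1/2}\ell^{-\kappa})$. The remaining sites have $\Delta\ll\Lambda^4\theta^{-1/2}$, and form $O(\Lambda^2)$ intervals of length $O(\Lambda^6\theta^{1/2})$. Applying Lemma \ref{le:crude}(b),(c) directly to each interval, we find that they contribute $O(\Lambda^9\theta^{(1-\kappa)/2})$.

Near the densities $0$ and $1$ we use the layers with $M\le\theta^{1/3}$. Here (\ref{eq:adm}) holds because $\sigma\ge\Lambda^3/M$. Each layer consists of two intervals of length $O(\theta\Lambda^6/M^2)$. With the trivial bound $b\ll M$, it contributes $O(\Lambda^3\theta^{1/2}M^{-1/2})$. There remain only $O(\Lambda^6\theta^{1/3})$ sites.

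By the choice of $\ell$ and $\Lambda$, these estimates prove (\ref{eq:bad}).

\subsection{A quadratic form}

For $\nu,\nu'\in\F$ put
\[
Q_{\nu\nu'}=\sum_{x,y}b(x,y)\xi_\nu(x)\xi_{\nu'}(y),\qquad
b(x,y)=\sum_{\substack{k,k'\in\K\\|k-k'|\le3}}\varphi(x/\ell-k)\,\varphi(y/\ell-k').
\]
The weight $b(x,y)$ lies in $[0,1]$, is smooth on the scale $\ell$, and vanishes unless $x,y$ are good and $|x-y|<5\ell$. We will prove that
\begin{equation}\label{eq:Q}
\|\theta^{-1}Q_{\nu\nu'}-V_{\nu\nu'}\|_n\to0,\qquad\theta^{-1}\E Q_{\nu\nu'}\to V_{\nu\nu'},
\end{equation}
where $V_{\nu\nu'}=V(\nu)$ if $\nu'=\bar\nu$, and $V_{\nu\nu'}=0$ otherwise. Write $Q_{\nu\nu'}=\sum_yF_y$, where $F_y\ll\ell$ is the sum over $x$.

Suppose first that $\omega\omega'\ne1$. Take good sites $y,y'$ more than $2\theta^{1/4}$ apart. Each product in the expansion of $F_y\overline{F_{y'}}$ satisfies the hypotheses of Lemma \ref{le:crude}(a) at $y$, with $R=6\ell$, $D=\theta^{1/4}$ and ratio $\omega\omega'$. Estimating the other pairs trivially, we get
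\[
\E|Q_{\nu\nu'}|^2\ll\theta^2\ell^2(\ell\theta^{-1/4})^{10\kappa}+\theta^{5/4}\ell^2\ll\theta^{2-\kappa}.
\]
Now (\ref{eq:Q}) follows from Lemma \ref{le:crude}(c).

Suppose from now on that $\omega\omega'=1$. Then $F_y$ depends only on the sites within $5\ell$ of $y$. From (\ref{eq:NA}) and $\sum_{x'}K(x,x')^2\le1$ we obtain
\[
\E|Q_{\nu\nu'}-\E Q_{\nu\nu'}|^2\ll\theta\ell^4.
\]
By Lemma \ref{le:crude}(c) again, it remains only to find the limit of $\theta^{-1}\E Q_{\nu\nu'}$.

Let $\psi$ be the cutoff of (\ref{eq:V}), and put $\chi(v)=\psi(v/2)-\psi(v)$. This function is supported in $1\le|v|\le4$. We claim that, uniformly for large $D\le5\ell$,
\begin{equation}\label{eq:dyadic}
\sum_y\sum_x b(x,y)\,\chi\Bigl(\frac{x-y}{D}\Bigr)\E\bigl(\xi_\nu(x)\xi_{\nu'}(y)\bigr)\ll\theta D^{-\kappa/2}.
\end{equation}
Put $M=\lfloor D/8\rfloor$ and $\Lambda'=D^{\kappa/20}$, and fix a good site $y$. A partition of unity splits the inner sum into $O(1)$ smooth sums of scale $M$, whose test functions have uniformly bounded derivatives and whose windows do not contain $y$. On all these windows $\sigma\gg1/\ell$, and the density is $\rho(y)+O(\ell^2/\theta)=\rho(y)+o(1/M)$. There are three cases.
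\begin{itemize}
\item If $\dist(\rho(y),\R_{\Lambda'})\ge2\Lambda'^3/M$, the inner sum is $O(1/D)$. This is Lemma \ref{le:main}, with $\Lambda'$ for $\Lambda$, $s=0$, and $G$ a constant multiple of $\xi_{\nu'}(y)$.
\item There are $O(\theta\Lambda'^5/D)$ sites $y$ for which $\rho(y)$ is closer than this to an interior point of $\R_{\Lambda'}$. Near them $\sigma\gg1/\Lambda'$. So the inner sum is $O(D^{1-\kappa})$, by Lemma \ref{le:crude}(b) and the Cauchy--Schwarz inequality.
\item There are $O(\theta\Lambda'^6/D^2)$ sites $y$ for which $\rho(y)$ is closer than this to $0$ or $1$. For these the inner sum is trivially $O(D)$.
\end{itemize}
Adding the three contributions proves (\ref{eq:dyadic}).

Now fix a large $D$ and use $1=\psi(v/D)+\sum_{j\ge0}\chi(v/(2^jD))$. By (\ref{eq:dyadic}),
\[
\E Q_{\nu\nu'}=\sum_{y}\sum_d b(y+d,y)\,\psi(d/D)\,\E\bigl(\xi_\nu(y+d)\xi_{\nu'}(y)\bigr)+O(\theta D^{-\kappa/2}).
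\]
For each fixed $d$, we have $b(y+d,y)=1$ for all but $o(\theta)$ sites $|y|<2\theta$. By (F1), the expectation on the right is $(tt')^y(C_d(\rho(y))+o(1))$, with $C_d$ continuous, uniformly for $y/\theta$ in compact subsets of $(-2,2)$. If $tt'\ne1$, the factor $(tt')^y$ makes the double sum $o(\theta)$. If $tt'=1$, so that $\nu'=\bar\nu$, the double sum is $(V_D+o(1))\theta$, where
\[
V_D=\sum_d\psi(d/D)\int_0^1C_d(\rho)\,2\pi\sin\pi\rho\,d\rho .
\]
Let $\theta\to\infty$ and then $D\to\infty$. If $tt'\neq1$ we get $\theta^{-1}\E Q_{\nu\nu'}\to0$. If $\nu'=\bar\nu$, all limit points of $\theta^{-1}\E Q_{\nu\bar\nu}$ lie within $O(D^{-\kappa/2})$ of $V_D$, for every large $D$. So $V_D$ converges, and $\theta^{-1}\E Q_{\nu\bar\nu}$ has the same limit.

We check that this limit is (\ref{eq:V}). If $\omega\ne1$, then for $d\ge0$, with $T_0=1$,
\[
C_{-d}(\rho)=\overline{C_d(\rho)}=|1-\omega|^{-2}\,t^{-d}\,T_d(\omega,\rho),
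\]
which gives the first line of (\ref{eq:V}). If $\omega=1$, then
\[
C_d(\rho)=|1-t|^{-2}\,t^d\bigl(\rho^2+\rho\delta_{d0}-k_\rho(d)^2\bigr).
\]
The term $\rho^2$ disappears in the limit, since $t\ne1$. Take $|\tau|\le1/2$. The Fourier series of $k_\rho$ is the indicator of an arc, so $\rho-\sum_dt^dk_\rho(d)^2=\min(\rho,1-\rho,|\tau|)$. Its integral against $2\pi\sin\pi\rho\,d\rho$ is $(4/\pi)\sin\pi|\tau|=2|1-t|/\pi$. This gives the second line of (\ref{eq:V}), and completes the proof of (\ref{eq:Q}).

\subsection{The normal limit}

Take constants with $c_{\bar\nu}=\overline{c_\nu}$, and consider the real variable
\[
Y=\sum_{\nu\in\F}c_\nu S_\nu^{\rm g}=\sum_{k\in\K}Y_k,
\]
where $Y_k\ll\ell$ collects the $k$th blocks. Let $\widetilde Y_k$ be the sum of the $Y_{k'}$ with $k'\in\K$ and $|k'-k|\le3$. Then $Y-\widetilde Y_k$ is external to the $k$th window. By (\ref{eq:Q}),
\[
\frac1\theta\sum_kY_k\widetilde Y_k=\frac1\theta\sum_{\nu,\nu'}c_\nu c_{\nu'}Q_{\nu\nu'}\longrightarrow v:=\sum_\nu|c_\nu|^2V(\nu)\quad\text{in }L^2(\PP_n).
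\]
It follows from (\ref{eq:tiny}) that $\E_nY\ll\theta^{-9}$ and $\E_nY^2=(v+o(1))\theta$.

Let $G$ be external to all the windows, with $|G|\le1$, and put $g(u)=\E_n(Ge^{\ii uY/\sqrt\theta})$. By (\ref{eq:tiny}),
\[
g'(u)=\frac{\ii}{\sqrt\theta}\sum_k\E_n\Bigl(GY_ke^{\ii uY/\sqrt\theta}\bigl(1-e^{-\ii u\widetilde Y_k/\sqrt\theta}\bigr)\Bigr)+O(\theta^{-9}).
\]
The last factor is $\ii u\widetilde Y_k/\sqrt\theta+O(u^2\ell^2/\theta)$, and there are $O(\theta/\ell)$ blocks. Therefore
\[
g'(u)=-uv\,g(u)+O(u^2\ell^2\theta^{-1/2})+o(1)=-uv\,g(u)+o(1),
\]
uniformly for bounded $u$. Hence
\[
g(u)=e^{-vu^2/2}\,\E_nG+o(1).
\]
Take $G=1$. Together with (\ref{eq:S}), (\ref{eq:bad}) and the Cram\'er--Wold device, this proves the joint normal limit, and we have already obtained the statements on moments.

All the windows are at distance $\gg\theta/\ell^2$ from $\pm2\theta$. For fixed $j$, the lengths $\lambda_j$ and $\lambda_j'$ differ from $2\theta$ by $O(\theta^{1/3})$ in probability \cite{BOO,Jo}. So any bounded function of a fixed number of these lengths agrees, with probability tending to $1$, with a function that is external to all the windows. Using this function for $G$ proves the asserted independence.

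\subsection{The lower bound for the variance}

Here we work with $\PP$. By (\ref{eq:tiny}) and (\ref{eq:Q}),
\[
\E|S_\nu^{\rm g}|^2=(V(\nu)+o(1))\theta .
\]
Let $\mathcal Y$ be the set of even $y$ such that both $y-1$ and $y$ have weight $1$ in $S_\nu^{\rm g}$. It contains all but $o(\theta)$ of the even sites in $(-2\theta,2\theta)$.

Condition on $N(x)$ for all $x\notin\mathcal Y$. Call $y\in\mathcal Y$ \emph{free} if exactly one of the sites $y-1,y$ is occupied, which the conditioning decides. All that remains undetermined is, at each free $y$, the presence or absence of one particular box of content $y$. As in (\ref{eq:boundary}), the presence of this box adds a known number $z_y$ of modulus $1$ to $S_\nu^{\rm g}$. Put $z_y=0$ if $y$ is not free. Condition further on the boxes with $\Re z_y\le0$.

With $x_j=\lambda_j-j$, the Frobenius formula for $f_\lambda$ shows that the conditional probabilities are proportional to $\prod_{j<k}(x_j-x_k)^2$ times functions of the individual $x_j$. Since $\log(x_j-x_k)$ is supermodular, the FKG inequality \cite{FKG} shows that the indicators of the remaining boxes are nonnegatively correlated. Let $\mathsf v_y$ be the conditional variance of $N(y)$ given all the other $N(x)$. Further conditioning can only lower an expected conditional variance, so
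\[
\Var(\Re S_\nu^{\rm g})\ge\sum_{y\in\mathcal Y}\E\bigl((\Re z_y)_+^2\,\mathsf v_y\bigr).
\]
The same argument applies to the negative part of $\Re z_y$, and to both parts of $\Im z_y$. Adding the four inequalities gives $2\,\E|S_\nu^{\rm g}|^2\ge\sum_{y\in\mathcal Y}\E\mathsf v_y$.

Next, summing over the pairs $\lambda\subset\lambda^+$ that differ by one box of content $y$, we have by (F2)
\[
\E\sqrt{\mathsf v_y}=\sum\sqrt{\PP(\lambda)\PP(\lambda^+)}=\langle a_y^*a_{y-1}\Omega,\Omega\rangle=K(y,y-1).
\]
Thus $\E\mathsf v_y\ge K(y,y-1)^2$, which is $\sigma(y)^2/\pi^2+o(1)$ away from the edges. We conclude that
\[
V(\nu)\ge\frac1{4\pi^2}\int_{-2}^2\Bigl(1-\frac{u^2}4\Bigr)du=\frac2{3\pi^2}.
\]
This completes the proof of Theorem \ref{th:two}. \qed

\section{Notes and Bibliographic Remarks}

\subsection{Remarks on Lemma \ref{le:main}}

The frequencies $(\beta+k)\rho$ are familiar in two other settings. They label the Fisher--Hartwig representations of the symbol of $T_d$ \cite{DIK}, and they are the harmonics in Haldane's description of one-dimensional quantum fluids \cite{Ha}. Counting the momenta of low-lying states on a ring goes back to Lieb, Schultz and Mattis \cite{LSM}; see also \cite{YOA}. The vectors $g_x^\gamma$ are a smooth periodization, of the kind used in local trigonometric bases \cite{AWW}. The step taken here is to combine these ideas in the exact relation (\ref{eq:inter}). That relation can be used although the Bessel process is not translation invariant, and in the presence of an arbitrary external function $G$.

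The resonances have a simple meaning. For the alternating sum of the rows we have $\beta=1/2$ and $\tau=0$, and $\rho=2/3$ is resonant. At that density the particles could have gaps $1,2,1,2,\dots$, and the alternating sum would then grow linearly. The proof succeeds because $\rho(y)$ passes through each resonance at a nonzero speed, so that the small saving of Lemma \ref{le:crude} is enough there.

\subsection{Remarks on the other tools}

The differential equation for the characteristic function in Section 5.3 is a standard form of Stein's method; compare Bolthausen \cite{Bo}. Inequality (\ref{eq:NA}) is of a type due to Newman \cite{Ne}. The log-supermodularity of the Plancherel weights, used in Section 5.4, was exploited by Bj\"orner \cite{Bj}.

\subsection{Remarks on the constants}

For the circular ensembles of random matrices, the mean square of the Fourier transform of the ordered eigenvalues is known as the power spectrum. It has been expressed through generating functions of counting variables, and through Painlev\'e transcendents, by Riser and Kanzieper \cite{RK} and by Forrester and Witte \cite{FW}. The quantity $V(q,1)$ is a lattice analogue of it, averaged over the density. We have no closed form for $V(q,t)$ when $qt\ne1$.

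Nor have we determined the next term of the mean in Theorem \ref{th:one}. One expects a term of order $n^{1/6}$, coming from the longest rows, but our bound for the resonant sites is too weak to isolate it.

\end{document}
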